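\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\load}{\mathit{load}}
\newcommand{\fetch}{\mathit{fetch}}

\title{From Disjoint B\"uchi Automata to\\ Deterministic Parity Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study B\"uchi determinization when a second B\"uchi automaton describes
the words that must be rejected. If two automata with $n$ states each can
be separated by a deterministic parity automaton with $d$ priorities, then
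$d^{O(n)}$ states suffice, and this is tight for all $2\le d\le 2n$. With no
bound on $d$, separation can require $n^{n-o(n)}$ states, even for
good-for-games Muller automata. For limit-deterministic automata,
$2^{O(n)}$ states always suffice. For deterministic B\"uchi languages we
find the cost of determinization as a function of the size of the
complement. We also answer a question of Piterman: the language of an
$n$-state B\"uchi automaton needs exactly $2n-1$ priorities in the worst
case.
\end{abstract}

\section{Introduction}

A deterministic automaton describes a language and its complement at once.
Determinization is therefore at least as hard as complementation, and it is
natural to ask how much of its cost is explained this way. Suppose that an
automaton for the complement is supplied for free. What remains to be paid?

On finite words the answer is known. Self-verifying automata, which certify
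both acceptance and rejection, can be determinized with $\Theta(3^{n/3})$
states in the worst case \cite{JP11}. The complement improves the base of
the exponential and nothing more.

On infinite words there is more to gain. Safra determinized B\"uchi automata
with $2^{O(n\log n)}$ states \cite{Saf88}. Piterman obtained parity
automata with $2n^nn!$ states and $2n$ priorities, and asked whether so many
priorities are needed \cite{Pit07}. Schewe obtained Rabin automata with
$O((1.65n)^n)$ states and acceptance on transitions \cite{Sch09}. The worst
case for Rabin and parity automata is now known very precisely
\cite{CZ09,SV14}. The classical explanation for the factor $\log n$ in the
exponent is that complementation already needs it \cite{Mic88,Yan08}.
Indeed, the two operations have the same worst-case cost, up to a constant
in the exponent, for all common acceptance conditions \cite{CaZ12}.

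In applications the complement is often available, since a temporal formula
can be negated before it is translated. Automata for a language and its
complement yield a weak alternating automaton \cite{Rab70} of quadratic
size \cite{KV99}. If the complement is a co-B\"uchi language, an automaton
for it can be determinized with $2^{O(n)}$ states \cite{BK12}. The closest
work to ours is by Ehlers and Khalimov \cite{EK26}. They translate LTL to
parity automata by applying subset constructions alternately to automata
for the formula and for its negation. For two arbitrary automata with $n$
states and a language with $d$ priorities, counting one subset per priority
gives $2^{O(nd)}$ states. This improves on Safra's bound only when
$d=o(\log n)$.

In this paper we consider the more general task of \emph{separation}. We are
given B\"uchi automata $\cA$ and $\cB$ with disjoint languages, and seek a
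deterministic automaton that accepts all words of $\cA$ and none of $\cB$.
Our main result is that separation with $d$ priorities costs
\[
  2^{\Theta(n\log d)}
\]
states, for all $2\le d\le 2n$. The upper bound applies in particular to a
language and its complement. It uses the optimal number of priorities, and
it has $2^{o(n\log n)}$ states whenever $d=n^{o(1)}$.

The lower bound cannot come from complementation, because $\cA$ and $\cB$
are themselves small nondeterministic separators, one in each direction. It
holds for every acceptance condition that depends on the set of recurring
transitions, and also for good-for-games automata \cite{HP06}. For large $d$
it reaches $n^{n-o(n)}$. Thus, in the worst case, discarding $\cB$ and
determinizing $\cA$ to a Rabin automaton is optimal up to lower-order terms
in the exponent.

We then give two further situations in which the second automaton removes
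the factorial. A single limit-deterministic automaton may need
$2^{\Omega(n\log n)}$ states as a parity automaton \cite{Lod99,EKRS17}. We
separate two of them with $3^{2n}$ states, however many priorities are
needed. Next, suppose that a deterministic B\"uchi language has a
nondeterministic automaton with $n$ states, and its complement has one with
$m$ states. For $2n\le m\le n^2$ we show that determinization costs
$(m/n)^{\Theta(n)}$ states. So a complement of nearly linear size helps,
while a complement of quadratic size may not help at all. Finally, we show
that the answer to Piterman's question is $2n-1$.

One case is not settled here. The two automata in our main lower bound are
disjoint but not complementary. For complementary automata with $n$ states
each and unbounded $d$, we do not know whether $d^{O(n)}$ can be improved to
$2^{O(n)}$.

\section{Automata and Separators}

We write $[k]$ for $\{1,\dots,k\}$. A \emph{nondeterministic B\"uchi word
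automaton} (NBW) is a tuple $\cN=\zug{\Sigma,S,\delta,s_0,\alpha}$ with
$\delta:S\times\Sigma\to2^S$, $s_0\in S$, and $\alpha\subseteq S$. Its
language $L(\cN)$ consists of the infinite words that have a run from $s_0$
visiting $\alpha$ infinitely often. We extend $\delta$ to sets of states and
to finite words. An NBW is \emph{limit-deterministic} if
$|\delta(s,\sigma)|\le1$ for every state $s$ that is in $\alpha$ or
reachable from $\alpha$.

A \emph{deterministic parity word automaton} (DPW) of \emph{index} $d$ is a
complete deterministic automaton whose transitions carry priorities in
$\{0,\dots,d-1\}$. It accepts when the least recurring priority is even.
Moving the priorities to the states multiplies the size by at most $d$.
Index $2$ is the B\"uchi condition.

A \emph{Muller} automaton has an arbitrary family of sets of transitions,
and a run is accepting if its set of recurring transitions is in the family.
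This includes the parity, Rabin, and Streett conditions, on states or on
transitions. A nondeterministic automaton is \emph{good for games} (GFG) if
some strategy, choosing each transition from the input read so far, produces
an accepting run on every word of the language. The strategy can be taken to
have finite memory \cite{BL69}. Deterministic automata are GFG.

An automaton $\cD$ is a \emph{separator} of $\cA$ and $\cB$ if
$L(\cA)\subseteq L(\cD)$ and $L(\cB)\cap L(\cD)=\emptyset$. A separator of
index $d$ is a separator that is a DPW of index $d$. Priorities in
$\{1,\dots,d\}$ are covered by exchanging $\cA$ and $\cB$ and shifting by
one. If $\cB$ accepts the complement of $L(\cA)$, then the separators are
exactly the automata equivalent to $\cA$.

Every NBW with $n$ states has an equivalent DPW of index $2n$ \cite{Pit07}.
Hence disjoint automata always have a separator, and an index above twice
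the size of $\cA$ is never needed.

\section{Separation of B\"uchi Automata}\label{sec:upper}

Fix NBWs $\cA$ and $\cB$ with disjoint languages and disjoint state sets.
For an integer $j$, let $\cN_j$ be $\cA$ if $j$ is even and $\cB$ if $j$ is
odd, and let $S_j$ be its state set. Let $S=S_0\cup S_1$ and $N=|S|$. We
write $\delta$ and $\alpha$ for the unions of the transition functions and
of the accepting sets. The \emph{subset construction} starts from the set of
both initial states.

\subsection{Iterated Subset Constructions}

We start from the plan of Ehlers and Khalimov \cite{EK26}. Level $0$ is the
subset construction. Level $j$ follows runs of $\cN_j$ that could still
close an accepting cycle without disturbing the levels below $j$. When all
these runs are lost, level $j$ fails and is started again. Repeated failure
of level $j$ shows that $\cN_j$ rejects.

If every level holds an arbitrary set, then a state of $S$ costs one bit for
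each level. We let each level follow only one \emph{class} of states, where
the class of a state is the last earlier level that contains it. After a
failure the level tries the next class. As in a Safra tree, it then suffices
to record the last level of each state. Nothing is lost, since an accepting
run eventually stays in one class.

\subsection{From Two NBWs to a DPW}

For $j\ge1$ let $C_j=\{0\}\cup\{l\mid 1\le l<j,\ l\equiv j \pmod 2\}$, and
fix a cyclic order on $C_j$.

\begin{defi}
A \emph{$0$-stack} is a reachable state $X_0$ of the subset construction.
Let $g=(X_0;X_1,c_1;\dots;X_i,c_i)$ be an $i$-stack. The \emph{class} in $g$
of a state $s\in X_0\cap S_{i+1}$ is the largest $l\le i$ with $s\in X_l$.
For $c\in C_{i+1}$, let $K(g,c)$ be the set of states of $X_0\cap S_{i+1}$
that have class $c$. An \emph{$(i+1)$-stack} is a tuple $(g;X,c)$ with
$\emptyset\ne X\subseteq K(g,c)$. We call $c$ the \emph{pointer} of level
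$i+1$.
\end{defi}

We define a graph $G_i$ on the $i$-stacks, with at most one outgoing edge
for each letter. The graph $G_0$ is the subset construction. Given $G_i$, we
proceed as follows.
\begin{itemize}
\item The graph $H_{i+1}$ has vertices $(g,s)$, where $g$ is an $i$-stack
  and $s\in X_0\cap S_{i+1}$. It has a $\sigma$-edge from $(g,s)$ to
  $(g',s')$ if $G_i$ has a $\sigma$-edge from $g$ to $g'$ and
  $s'\in\delta(s,\sigma)$.
\item A nonempty closed walk of $H_{i+1}$ is \emph{accepting} if its second
  component visits $\alpha$. An edge is \emph{useful} if it lies on such a
  walk.
\item Let $(g;X,c)$ be an $(i+1)$-stack, and let $g$ have a $\sigma$-edge to
  $g'$. Let $X'$ consist of the states $s'$ for which there is a useful
  $\sigma$-edge from $(g,s)$ to $(g',s')$ with $s\in X$. If
  $X'\ne\emptyset$, then $G_{i+1}$ has a $\sigma$-edge from $(g;X,c)$ to
  $(g';X',c)$.
\end{itemize}

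\begin{claim}\label{cl:class}
Useful edges of $H_{i+1}$ preserve the class. Hence $G_{i+1}$ is well
defined.
\end{claim}

\begin{proof}
Consider an accepting closed walk of $H_{i+1}$ and a nonzero
$l\in C_{i+1}$. Deleting levels $l,\dots,i$ gives an accepting closed walk
of $H_l$, all of whose edges are useful. By the definition of $G_l$, if the
state belongs to $X_l$ at one vertex of the original walk, then it does so
at the next. As the walk is closed, membership in $X_l$ is constant along
it. The levels of the other parity contain no state of $S_{i+1}$.
\end{proof}

Any separator, however large, bounds the number of levels that are needed.

\begin{claim}\label{cl:depth}
If there is a separator of index $d$, then $H_d$ has no useful edge.
\end{claim}

\begin{proof}
Let $\cT$ be such a separator, with $M$ states. A state $t$ of $\cT$ is
\emph{compatible} with $X_0$ if some word leads $\cT$ to $t$ and the subset
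construction to $X_0$. We prove the following by induction on $i$.
\begin{quote}
$(*_i)$ If $u$ labels a path of $G_i$ from a stack with first component
$X_0$, then from some state compatible with $X_0$, the automaton $\cT$ reads
$u$ using only priorities at least $i$.
\end{quote}
This is trivial for $i=0$ and for empty $u$. Assume $(*_i)$, and let $v$
label an accepting closed walk of $H_{i+1}$ at $(g,s)$. Apply $(*_i)$ to
$v^M$. Among the $M+1$ states of $\cT$ at the boundaries of the copies of
$v$, some state $t$ repeats. Since $\delta(X_0,v)=X_0$, the state $t$ is
compatible with $X_0$, say through the word $w$. As $s\in X_0$, we have
$wv^\omega\in L(\cN_{i+1})$. So the least priority on the loop at $t$ has
the parity of $i+1$. It is at least $i$, and hence at least $i+1$. We
conclude that $\cT$ reads $v$ from $t$ using only priorities at least $i+1$.

Now let $u$ label a nonempty path of $G_{i+1}$. Tracing back a state of the
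last set $X_{i+1}$ gives a path of useful edges labeled $u$. This path lies
in one strongly connected component of $H_{i+1}$, and so extends to an
accepting closed walk. The previous paragraph gives $(*_{i+1})$.

That paragraph also shows that a useful edge of $H_d$ would force $\cT$ to
have a priority at least $d$.
\end{proof}

Suppose that $H_d$ has no useful edge. The DPW $\cD$ is defined as follows.
\begin{itemize}
\item A state is a pair $(g,c)$, where $g$ is an $i$-stack for some $i<d$
  and $c\in C_{i+1}$. We regard $c$ as the pointer of level $i+1$, which is
  currently empty.
\item The initial state is the initial $0$-stack with pointer $0$.
\item The transition from $(g,c)$ on $\sigma$ is computed in three steps.
  \begin{enumerate}
  \item Let $h\le i$ be maximal such that the $h$-stack formed by levels
    $0,\dots,h$ of $g$ has a $\sigma$-edge in $G_h$. Let $g'$ be the target
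    of this edge. The priority of the transition is $h$.
  \item Let $c'$ be the cyclic successor of the pointer of level $h+1$, and
    let $X=K(g',c')$.
  \item If $h+1<d$ and $X\ne\emptyset$, move to $((g';X,c'),0)$. Otherwise
    move to $(g',c')$.
  \end{enumerate}
\end{itemize}

\begin{claim}
The automaton $\cD$ has at most $(d/2+2)^N\,d!$ states.
\end{claim}

\begin{proof}
Label each $s\in X_0$ by the last level that contains it, and each other
state by $\bot$. A state has at most $d/2+2$ possible labels. The labels
determine the height of the stack. If $s\in X_j$ and $j>0$, then the
previous level containing $s$ is $c_j$. Thus the labels and the pointers
determine all the sets. As $|C_j|\le j$, there are at most $d!$ choices of
pointers.
\end{proof}

\begin{claim}
The automaton $\cD$ is a separator of $\cA$ and $\cB$.
\end{claim}

\begin{proof}
Let $h$ be the least recurring priority of $\cD$ on a word $w$. It suffices
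to show that $w\notin L(\cN_{h+1})$, for then $h$ is even on $L(\cA)$ and
odd on $L(\cB)$.

From some time on, all priorities are at least $h$. Levels $0,\dots,h$ then
follow an infinite path of $G_h$, and the pointer of level $h+1$ advances
exactly at the transitions of priority $h$. Suppose that $\cN_{h+1}$ has an
accepting run on $w$. Pairing it with this path gives an infinite path of
$H_{h+1}$, which eventually uses only useful edges. In particular $h+1<d$.
By Claim~\ref{cl:class}, the class of the run is eventually a constant $c$.

Some later transition of priority $h$ sets the pointer to $c$, and so puts
the current state of the run into $X_{h+1}$. Since the run follows useful
edges, it stays in $X_{h+1}$ forever. All subsequent priorities exceed $h$,
a contradiction.
\end{proof}

\begin{thm}\label{th:upper}
If two NBWs with $N$ states in total have a separator of index $d$, then
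they have one of index $d$ with at most $(d/2+2)^N\,d!$ states. For
$2\le d\le2N$ this is $d^{O(N)}$. \qed
\end{thm}

The separator in the hypothesis is not used by the construction. The claims
show that a separator of index $d$ exists exactly when $H_d$ has no useful
edge. We can therefore add levels until this happens. This finds the least
index, and builds $\cD$, in time polynomial in $|\Sigma|$ and the stated
bound.

\begin{cor}
If $L$ and its complement have NBWs with $n$ states, and $L$ has a DPW of
index $d$ with $2\le d\le 2n$, then $L$ has a DPW of index $d$ with
$d^{O(n)}$ states. \qed
\end{cor}

\section{Lower Bounds}\label{sec:lower}

We force a deterministic automaton to remember a vector in $[k]^r$, of which
one entry is later queried. The nondeterministic automata have $k$ positions
and $r$ registers. A run can travel from one position to another through a
register, but the register does not record where the run came from. This is
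why $O(k+r)$ states suffice. The difficulty is to make sure that, in spite
of this loss of information, no word is accepted by both automata.

\subsection{Three Automata}

The letters are $\load(y,l)$ and $\fetch(y,l)$ for $y\in[r]$ and $l\in[k]$.
We define NBWs $\cA$, $\cB$, and $\cC$, each with $2k+r+1$ states. These are
an initial state $\iota$, \emph{registers} $p_1,\dots,p_r$, and two states
$l$ and $\bar l$ for every \emph{position} $l\in[k]$. The states $l$ and
$\bar l$ have the same outgoing transitions. The accepting states are
$\bar1,\dots,\bar k$. The only transitions are the following.
\begin{itemize}
\item The state $\iota$ loops on every letter. On a fetch it may also move
  to any $l\in[k]$.
\item On $\load(y,l)$, every position $l'$ moves to the state $l'$, and
  position $l$ may also move to $p_y$. All registers other than $p_y$ loop.
\item On $\fetch(y,j)$ the three automata differ.
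  \begin{itemize}
  \item In $\cA$, every position $l<j$ moves to $l$, and $p_y$ moves to
    $\bar j$.
  \item In $\cB$, every position $l<j$ moves to $l$, and $p_y$ moves to $j$
    or to any $\bar l$ with $l>j$.
  \item In $\cC$, every position $l$ moves to $l$, and $p_y$ moves to any
    $\bar l$ with $l<j$.
  \end{itemize}
\end{itemize}

Cut a word after every fetch, and call the finite pieces \emph{segments}. A
segment ending in $\fetch(y,j)$ has \emph{target} $j$. If its last load into
$y$ is $\load(y,l)$, then its \emph{source} is $l$. If it has no such load,
it has no source. A segment is \emph{illegal} if it has a source smaller
than its target, and \emph{legal} otherwise.

Once a run has left $\iota$, it is at a position at the end of every
segment. To survive the next segment it must either \emph{stay} at this
position, or \emph{ride} through the register that is fetched. Riding is
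possible exactly from the source. Accepting states are entered only by
riding.

\begin{claim}
The languages of $\cA$ and $\cB$ are disjoint.
\end{claim}

\begin{proof}
Suppose that both have accepting runs on the same word. Each run rides
infinitely often. We compare their positions at the ends of segments, after
both have left $\iota$. When the run of $\cB$ enters an accepting state, its
position exceeds the target, whereas the position of the run of $\cA$ does
not. So at some point the two positions differ.

Suppose that they differ before a segment with target $j$. At most one run
is at the source, so at most one rides. If one does, it lands at a position
at least $j$, and the other stays at a position below $j$. Hence the
positions differ forever, and after every ride the rider is the higher of
the two runs. The smaller position never decreases, and it increases
whenever the lower run rides. So from some time on the same run is always
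the lower one and never rides, a contradiction.
\end{proof}

\begin{claim}\label{cl:index}
The automata $\cA$ and $\cB$ have a separator of index $4k+2$.
\end{claim}

\begin{proof}
The effect of a segment on $\cA$ depends only on its source and target.
Regarding these data as letters gives an NBW with $2k+1$ states, which by
\cite{Pit07} has an equivalent DPW of index $4k+2$. A deterministic
automaton can compute the source and target of each segment and simulate
this DPW at the fetches. With priority $4k+1$ on all loads, it accepts
$L(\cA)$.
\end{proof}

\begin{claim}\label{cl:C}
The language $L(\cC)$ consists of the words with infinitely many illegal
segments. It has a DPW of index $2$, and its complement has an NBW with
$rk+1$ states.
\end{claim}

\begin{proof}
In $\cC$, riding a legal segment strictly decreases the position. Hence an
accepted word has infinitely many illegal segments. Conversely, if there are
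infinitely many, then infinitely many have the same source $l$. A run can
wait at $l$ and ride each of them to $\bar l$. A deterministic automaton
accepts this language by using priority $0$ exactly at the ends of illegal
segments.

The NBW for the complement has accepting states $(y,l)$ for $y\in[r]$ and
$l\in[k]$. Here $y$ is a guess of the next register to be fetched. The
initial state is not accepting, loops on all letters, and may move to any
$(y,k)$. The state $(y,l)$ moves to $(y,l')$ on $\load(y,l')$ and loops on
all other loads. On $\fetch(y,j)$ with $j\le l$ it moves to any $(y',k)$. It
has no other transitions.
\end{proof}

\subsection{The Size of a Separator}

For $x\in[k]^r$ let $u_x=\load(1,x_1)\cdots\load(r,x_r)$. The \emph{block}
$\zug{x,y,j}$ is the segment $u_x\,\fetch(y,j)$. It is legal when
$x_y\ge j$. A legal block has \emph{weight} $2j$ if $x_y=j$, and weight
$2j-1$ if $x_y>j$.

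\begin{claim}\label{cl:weight}
An infinite product of legal blocks is in $L(\cA)$ if its least recurring
weight is even, and in $L(\cB)$ if this weight is odd.
\end{claim}

\begin{proof}
Let the weight be $2j$ or $2j-1$. We let the runs wait in $\iota$ until no
smaller weight occurs. All later targets are at least $j$.

If the weight is $2j$, then infinitely many later blocks have target $j$,
and all of them have source $j$. A run of $\cA$ at position $j$ rides these
blocks and stays during the others. It is accepting.

Suppose that the weight is $2j-1$, and consider a later block with target
$j'$. In $\cB$, every position $l\ge j$ after the block is reached from a
position at least $j$ before it. Indeed, it is reached from $l$ if $l<j'$,
and from the source otherwise. By K\"onig's lemma there is an infinite run
whose positions are all at least $j$. If this run were not accepting, then
eventually every ride would end at the target, and the position would never
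increase. But the run must ride every block of weight $2j-1$, and each such
ride would strictly decrease the position. This is impossible.
\end{proof}

The next argument uses nested bottom components, in the manner of
L\"oding's lower bounds \cite{Lod99}.

\begin{claim}\label{cl:lower}
Every GFG Muller separator of $\cA$ and $\cB$ has at least $k^{r-1}$ states.
So does every deterministic Muller automaton for $L(\cC)$.
\end{claim}

\begin{proof}
First let $\cD$ be a deterministic Muller automaton with fewer than
$k^{r-1}$ states. For $j\in[k]$, let $\Gamma_j$ be the set of legal blocks
of weight at least $2j$. Reading a block of $\Gamma_j$ defines a graph on
the states of $\cD$. Choose a bottom strongly connected component $Z_1$ of
the graph of $\Gamma_1$ that is reachable in this graph from the initial
state. Since $\Gamma_{j+1}\subseteq\Gamma_j$, we can successively choose a
bottom component $Z_{j+1}\subseteq Z_j$ of the graph of $\Gamma_{j+1}$. Fix
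$s\in Z_k$ and a word $w_0\in\Gamma_1^*$ that leads to $s$. As $s\in Z_j$,
there is a word $v_j\in\Gamma_j^+$ that labels a loop at $s$ along which
every block of $\Gamma_j$ is read at least once from $s$.

There are $k^{r-1}$ vectors with last entry $k$. For two of them, $x\ne x'$,
the words $u_x$ and $u_{x'}$ lead from $s$ to the same state. Choose $y$
with $x_y\ne x'_y$, and let $j=x_y$. The block $\zug{x,y,j}$ is in
$\Gamma_j$. Obtain $v'_j$ from $v_j$ by replacing an occurrence of this
block that is read from $s$ with $\zug{x',y,j}$. Then $v'_j$ also labels a
loop at $s$. Every transition of this loop occurs in the loop of $v_j$. For
the transitions on $u_{x'}$, this holds because $\zug{x',r,k}$ is in
$\Gamma_j$. Therefore
\[
  w=w_0\,v_j^\omega \qquad\text{and}\qquad w'=w_0\,(v_jv'_j)^\omega
\]
have the same recurring transitions, and $\cD$ accepts both or neither.

We may name the two vectors in either order. If $x_y<x'_y$, the least
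recurring weights of $w$ and $w'$ are $2j$ and $2j-1$. By
Claim~\ref{cl:weight}, $\cD$ is not a separator. If $x_y>x'_y$, then $w'$
has infinitely many illegal segments and $w$ has none. By Claim~\ref{cl:C},
$\cD$ does not accept $L(\cC)$.

Now let $\cD$ be a GFG separator with fewer than $k^{r-1}$ states. Choose
$s$, $w_0$, and the $v_j$ in the product of $\cD$ with the memory of its
strategy. The strategy is defined on all finite products of legal blocks, as
these extend to words of $L(\cA)$. Choose $x,x'$ with last entry $k$ that
lead from $s$ to the same state of $\cD$, possibly with different memory,
and name them so that $x_y<x'_y$. The strategy gives an accepting run on
$w$. At each replaced block, substitute the transitions that the strategy
takes from $s$ on $u_{x'}$ for those on $u_x$. The result is a run of $\cD$
on $w'\in L(\cB)$ with the same recurring transitions, a contradiction.
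\end{proof}

Let $f(n,d)$ be the largest size of a smallest separator of index $d$, over
all pairs of NBWs with at most $n$ states each that have such a separator.

\begin{thm}\label{th:main}
For $n\ge8$ and $2\le d\le2n$ we have $f(n,d)=2^{\Theta(n\log d)}$, with
constants independent of $n$ and $d$.
\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{th:upper}. For $d\ge10$ take
\[
  k=\min(\lfloor(d-2)/4\rfloor,\lfloor n/4\rfloor),\qquad r=n-2k-1.
\]
Then $k\ge\max(2,d/16)$ and $r-1\ge n/4$. Claims~\ref{cl:index}
and~\ref{cl:lower} give $f(n,d)\ge k^{r-1}=d^{\Omega(n)}$.

For $d<10$ a bound of $2^{n-2}$ suffices. Take as letters the subsets $X$
and the elements $y$ of $[n-2]$. One automaton accepts the words that begin
with $Xy$ where $y\in X$, and the other those where $y\notin X$. Each has
$n$ states, as it can guess $y$. A separator of index $2$ exists, and every
deterministic separator must remember $X$.
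\end{proof}

Taking $k=\lfloor n/\log n\rfloor$ and $r=n-2k-1$ in Claims~\ref{cl:C}
and~\ref{cl:lower} gives the following.

\begin{thm}\label{th:sharp}
There are disjoint NBWs with $n$ states each for which every GFG Muller
separator has at least $2^{n\log n-O(n\log\log n)}$ states. There is also an
NBW with $n$ states that has a complement NBW with $O(n^2/\log n)$ states,
and for which every equivalent deterministic Muller automaton satisfies the
same bound. The alphabets have $O(n^2)$ letters. \qed
\end{thm}

Both bounds are $n^{n-o(n)}$. By the upper bound $O((1.65n)^n)$ of
\cite{Sch09}, the leading term of the exponent is optimal.

\section{Two Cases with Smaller Separators}

\subsection{Limit-Deterministic Automata}

The runs in Section~\ref{sec:lower} make nondeterministic choices forever.
When they cannot do so, the order of the levels can be recovered from the
states that they contain, and need not be stored.

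We use the notation of Section~\ref{sec:upper}, with $\cA$ and $\cB$
limit-deterministic. Let $Q$ consist of $\alpha$ and the states reachable
from it. For $p\in Q\cap S_0$ and $q\in Q\cap S_1$, we say that $p$
\emph{beats} $q$ if $(p,q)$ lies on a nonempty closed walk of $\cA\times\cB$
whose first component visits $\alpha$. Otherwise $q$ beats $p$.

\begin{claim}\label{cl:beats}
Consider infinite runs of $\cA$ and $\cB$ on the same word, both of which
enter $Q$. If one is accepting, then from some time on its state always
beats the state of the other.
\end{claim}

\begin{proof}
The pair of runs eventually stays in one reachable strongly connected
component of $\cA\times\cB$. If the run of $\cA$ is accepting, the claim
follows from the definition. If the run of $\cB$ is accepting, the component
contains an accepting state of $\cB$. It then contains no accepting state of
$\cA$, as the languages are disjoint.
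\end{proof}

\begin{defi}
A \emph{ladder} of height $0$ is a reachable state $X_0$ of the subset
construction. For a ladder $g=(X_0;X_1;\dots;X_i)$, let $E(g)$ be the set of
states of $X_0\cap Q\cap S_{i+1}$ that beat every state of
$S_i\cap(X_1\cup\dots\cup X_i)$. A ladder of height $i+1$ is a tuple $(g;X)$
with $\emptyset\ne X\subseteq E(g)$.
\end{defi}

\begin{claim}
There are at most $3^N$ ladders.
\end{claim}

\begin{proof}
Let $Z=X_1\cup\dots\cup X_i$. A state of $X_1$ beats no state of
$Z\cap S_0$. A state of $X_j$ with $j\ge3$ odd beats the states of $X_2$. So
$X_1$ is disjoint from the later sets and is determined by $Z$. Remove it,
and repeat the argument with the two automata exchanged. Thus a ladder is
determined by the two sets $Z\subseteq X_0$.
\end{proof}

\begin{thm}
Two disjoint limit-deterministic NBWs with $N$ states in total are separated
by a DPW with at most $3^N$ states.
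\end{thm}

\begin{proof}
The states are the ladders, and the initial state is the initial ladder of
height $0$. From $(X_0;\dots;X_i)$ on $\sigma$, compute
$X'_0=\delta(X_0,\sigma)$ and then
\[
  X'_j=\delta(X_j,\sigma)\cap E(X'_0;\dots;X'_{j-1})
\]
for $j=1,2,\dots$, as long as $j\le i$ and the result is nonempty. This
gives a ladder $g'$ of some height $h$. The transition has priority $h$. It
leads to $(g';E(g'))$ if $E(g')\ne\emptyset$, and to $g'$ otherwise.

Let $h$ be the least recurring priority on a word, and suppose that
$\cN_{h+1}$ has an accepting run on it. After some time no priority is
smaller than $h$. From then on, all states in $X_1,\dots,X_h$ lie on the
finitely many deterministic continuations of the states present at that
time. The finite continuations eventually end, and Claim~\ref{cl:beats}
applies to the infinite ones. So the accepting run is eventually always in
$E(X_0;\dots;X_h)$. The next transition of priority $h$ puts it into
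$X_{h+1}$, where it stays. This contradicts the choice of $h$. Hence $h$ is
even on $L(\cA)$ and odd on $L(\cB)$.
\end{proof}

\subsection{Index Two and a Large Complement}

Now let $\cA$ have $n$ states and $\cB$ have $m\ge n$ states, and suppose
that they have a separator $\cT$ of index $2$. We cannot afford to store an
arbitrary set of states of $\cB$. Instead we store the ranking that it
induces on the states of $\cA$. Such rankings are in the spirit of
\cite{KV99,KV01}.

Let $H$ be the reachable part of the product of $\cB$ with the subset
construction of $\cA$ alone. Its vertices are pairs $(P,q)$, and we write
$H(P)$ for the set of $q$ such that $(P,q)$ is a vertex. An edge of $H$ is
useful if it lies on a closed walk through an accepting state of $\cB$. A
\emph{joint step} from $(P,p,q)$ to $(P',p',q')$, where $p\in P$, consists
of a useful edge from $(P,q)$ to $(P',q')$ and a transition of $\cA$ from
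$p$ to $p'$ on the same letter. It is \emph{marked} if $p'$ is accepting.

\begin{claim}
No cycle of joint steps contains a marked step.
\end{claim}

\begin{proof}
Let $v$ label such a cycle at $(P,p,q)$, let $w$ lead to $(P,q)$ in $H$, and
let $M$ be the size of $\cT$. The walk on $v^M$ extends to a closed walk of
$H$ through an accepting state of $\cB$, labeled $v^Mv'$. So $\cT$ rejects
$w(v^Mv')^\omega$. Hence, after some prefix $w'=w(v^Mv')^a$, it reads $v^M$
using only priority $1$. A state repeats between these copies of $v$, and so
$\cT$ rejects $w'v^\omega$. But $\cA$ reaches $p$ on $w'$, and therefore
accepts this word.
\end{proof}

Let $\rho(P,p,q)$ be the largest number of marked steps on a path of joint
steps from $(P,p,q)$. By the claim it is finite. It does not increase along
a joint step, and it decreases along a marked one. For
$\emptyset\ne X\subseteq H(P)$ and $p\in P$ put
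\begin{align*}
  f_X(p)&=\max_{q\in X}\rho(P,p,q),\\
  \widehat X&=\{q\in H(P)\mid \rho(P,p,q)\le f_X(p)\text{ for all }p\in P\}.
\end{align*}
Then $X\subseteq\widehat X$ and $f_{\widehat X}=f_X$. We call the sets
$\widehat X$, and $H(P)$ itself, \emph{closed}.

\begin{thm}
If NBWs with $n$ and $m\ge n$ states have a separator of index $2$, then
they have one of index $2$ with at most $(2em/n)^n$ states. For $n\ge8$ and
$2n\le m\le n^2$ the worst-case size is $(m/n)^{\Theta(n)}$, even if the two
automata are required to be complementary.
\end{thm}

\begin{proof}
The states are the pairs $(P,X)$ with $X$ closed. We start in $(P,H(P))$ for
the initial $P$. On a letter $\sigma$, let $P'=\delta(P,\sigma)$, and let
$Y$ be the set of successors of $X$ along useful $\sigma$-edges. If
$Y\ne\emptyset$, we move to $(P',\widehat Y)$ with priority $1$. Otherwise
we move to $(P',H(P'))$ with priority $0$.

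An accepting run of $\cB$ eventually follows useful edges. After any later
transition of priority $0$ it remains in $X$ forever. So the words of
$L(\cB)$ are rejected. Along a transition of priority $1$ we have
$f_Y(p')\le f_X(p)$ whenever $p\in P$ and $p'\in\delta(p,\sigma)$, and the
inequality is strict if $p'$ is accepting. So no rejected word has an
accepting run of $\cA$.

For a given $P$, a closed set is determined by at most $n$ of its elements,
one attaining each of the maxima $f_X(p)$. The number of states is thus at
most $2^n\sum_{i\le n}\binom mi\le(2em/n)^n$.

For the lower bound use $\cC$ with
$k=\min(\lfloor m/n\rfloor,\lfloor n/4\rfloor)$ and $r=n-2k-1$. Its
complement has an NBW with $rk+1\le m$ states. Since $k\ge\max(2,m/(8n))$
and $r-1\ge n/4$, Claim~\ref{cl:lower} gives $(m/n)^{\Omega(n)}$.
\end{proof}

\section{The Index of a B\"uchi Automaton}

It remains to see how large the parameter $d$ can really be. Piterman notes
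that an NBW with $n$ states may need $n$ priorities, and asks whether it may
need $2n$ \cite{Pit07}. We use two known facts \cite{Wag79,NW98}. First, the
parity condition over the letters $0,\dots,d-1$ is not accepted by a DPW
with fewer than $d$ priorities. Second, suppose that a DPW has no equivalent
DPW of index $d$. Then it has a reachable state with loops $u_1,\dots,u_d$
whose least priorities strictly increase, where that of $u_j$ has the parity
of $j$.

\begin{thm}
Let $n\ge2$. Every NBW with $n$ states has an equivalent DPW of index
$2n-1$. For some NBW with $n$ states, every equivalent DPW has at least
$2n-1$ priorities.
\end{thm}

\begin{proof}
Suppose that the first statement fails for $\cN$. Apply the second fact to
the product of a DPW for $L(\cN)$ with the subset construction of $\cN$. We
get words $w,u_1,\dots,u_{2n-1}$ and a set $X=\delta(s_0,w)$ with
$\delta(X,u_j)=X$ for all $j$. For a nonempty product $v$ of the words
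$u_j$, the word $wv^\omega$ is accepted exactly when the least $j$ used in
$v$ is even. In particular, $X$ and $\alpha$ are nonempty. Put
$v_{2n-1}=u_{2n-1}$ and $v_j=u_jv_{j+1}^n$.

For each odd $j$ we find a state $q_j\in X$ with a loop labeled by a
positive power of $v_j$. For $j=1$ it exists because $\delta(X,v_1)=X$. For
$j\ge3$, the word $wv_{j-1}^\omega$ is accepted, so some state of $X$ has a
loop through $\alpha$ labeled by a power of $v_{j-1}$. Inside a factor
$v_j^n$ of this loop, some state repeats at the boundaries of the copies of
$v_j$. Take it as $q_j$. This state also has a loop through $\alpha$ that
uses only words $u_l$ with $l\ge j-1$.

No $q_j$ is accepting, since $wv_j^\omega$ is rejected. If $q_i=q_j$ for odd
$i<j$, then the loop of $q_i$ followed by the accepting loop of $q_j$ gives
an accepted word whose least index is $i$, which is impossible. So $\cN$ has
$n$ distinct states outside $\alpha$, a contradiction.

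For the second statement take the states $[n]$, with $1$ initial and $n$
accepting. The letters are $a_i$ for $i\le n$ and $b_i$ for $i<n$. On both
$a_i$ and $b_i$, every state below $i$ loops. In addition
$\delta(i,a_i)=\delta(n,b_i)=\{i,\dots,n\}$, and there are no other
transitions. Let $u_{2i-2}=a_ib_i$ and $u_{2i-1}=a_i$ for $i<n$, and let
$u_{2n-2}=a_n$. Each $u_j$ maps $[n]$ onto $[n]$.

Consider a word $a_1u_{j_1}u_{j_2}\cdots$. Suppose that its least recurring
index is $2i-2$. The state $i$ has a loop on every $u_j$ with $j\ge2i-2$,
and the loop on $u_{2i-2}$ visits $n$. So the word is accepted. Suppose that
the least recurring index is $2i-1$. Then eventually no transition leaves
$\{i+1,\dots,n\}$, and every run in this set dies at the next $a_i$. So the
word is rejected.

A DPW for this NBW therefore yields a DPW for the parity condition over
$0,\dots,2n-2$. It reads the letter $j$ as $u_j$ and outputs the least
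priority seen. By the first fact, it has at least $2n-1$ priorities.
\end{proof}

\section{Conclusions and Future Work}

When the words to be rejected are also given by a small B\"uchi automaton,
the size of a deterministic separator is governed by its number of
priorities. The factor $\log n$ in the exponent of Safra's bound becomes
$\log d$, and this is tight throughout the range of $d$. For
limit-deterministic automata the factor disappears. On the other hand, easy
complementation does not imply easy determinization: an NBW with a
subquadratic complement may need $n^{n-o(n)}$ deterministic states.

The main question left open is whether two \emph{complementary} NBWs with
$n$ states always have a DPW with $2^{O(n)}$ states. The answer is positive
for bounded index and for limit-deterministic automata. The automata $\cA$
and $\cB$ of Section~\ref{sec:lower} do not refute it, because both reject
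some words with infinitely many illegal segments. By
Theorem~\ref{th:sharp}, a positive answer cannot rest on disjointness alone.

A second question concerns automata of unequal sizes. For $2n\le m\le n^2$
and $2\le d\le 2n$, our two lower bounds together show that separation may
need $(dm/n)^{\Omega(n)}$ states. We have matched this when $m=O(n)$ and
when $d=2$. We do not know whether it is the right bound in general.

\end{document}
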